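\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\heading}[1]{\bigskip\leftline{\bf #1}\nopagebreak\medskip}

\begin{document}

\title{Generically Trivial Torsors on a Toric Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

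\heading{Introduction}

A toric variety is usually singular, but its cohomology often behaves like that of a nonsingular variety. An early instance is a theorem of DeMeyer, Ford and Miranda [7]. They showed that the classes in $H^2(X_\et,\Gm)$ split by the function field of a toric variety $X$ form the group $H^2(X_\Zar,\mathcal O^*)$, and they computed this group from the fan. In particular, a generically split Azumaya algebra on $X$ is split locally in the Zariski topology. On a nonsingular variety, this last fact is the case $G=PGL_n$ of the Grothendieck--Serre conjecture on $G$-torsors. It is also the degree two case of the injectivity theorem of Bloch and Ogus. We prove here that both general statements hold on every toric variety over an infinite field, whatever its singularities.

Let $k$ be an infinite field, and let $M$ and $N$ be dual lattices. Toric varieties are normal, and we follow the notation of [17]. Thus $e(m)$ is the monomial attached to $m\in M$, and a cone $\sigma$ of a fan $\Delta$ in $N_\R$ determines an affine open set $U_\sigma$ with closed orbit $\orb(\sigma)$. As in [7], we regard $\Delta$ as a finite topological space whose open sets are the subfans, and $\mathcal U$ is the sheaf on $\Delta$ with stalk $\sigma^\perp\cap M$ at $\sigma$. For a fixed integer $n$ invertible in $k$, the Zariski sheaf associated to $U\mapsto H^q(U_\et,\Z/n)$ is written $\mathcal H^q$.

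Our argument applies to many cohomology theories at once, so we list the properties it uses. A contravariant functor $H$ from separated $k$-schemes essentially of finite type to abelian groups will be called a \emph{Gersten functor} if it satisfies the following conditions.
\begin{enumerate}
\item $H(T^{-1}A)=\varinjlim_{t\in T}H(A_t)$ for every multiplicative set $T$ in a ring $A$.
\item Let $W\to Y$ be \'etale and an isomorphism over a closed subscheme $Z$. Then a class on $W$ which vanishes outside $Z$ comes from a class on $Y$ which vanishes outside $Z$.
\item Let $\pi:Y\to Y'$ be proper and an isomorphism outside a closed set $Z'\subseteq Y'$. Then a class on $Y$ which vanishes on $\pi^{-1}(Z')_{\rm red}$ comes from $Y'$.
\item If $R$ is a local ring of an affine space over $k$, with fraction field $K$, then $H(R)\to H(K)$ is injective.
\end{enumerate}
Conditions (2) and (3) follow from the Mayer--Vietoris sequences of any theory with cdh descent. Condition (4) holds when the theory is also homotopy invariant [4]. Examples are $H^q((-)_\et,\Lambda)$ for a finite Galois module $\Lambda$ of order invertible in $k$, homotopy $K$-theory $KH_q$ (see [3]), and $K_q(-;\Z/n)$. In characteristic zero, cdh motivic cohomology is another example.

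\begin{theorem}\label{main}
Let $X$ be the toric variety of a fan $\Delta$ over an infinite field $k$. Let $K$ be its function field and $R$ its local ring at any point.
\begin{itemize}
\item[(a)] If $G$ is a smooth affine $k$-group, then every $G$-torsor over $R$ which is trivial over $K$ is trivial.
\item[(b)] If $H$ is a Gersten functor, then $H(R)\to H(K)$ is injective.
\item[(c)] Suppose $k$ is algebraically closed of characteristic zero. Then
\[
H^p(X_\Zar,\mathcal H^q)\cong H^p\bigl(\Delta,\ \textstyle\bigwedge^q\mathcal U\otimes\Z/n\bigr)
\quad\text{for all } p,q\ge0 .
\]
If $f:\tilde X\to X$ is the resolution given by a nonsingular subdivision of $\Delta$, then $\mathcal H^q_X\cong f_*\mathcal H^q_{\tilde X}$.
\end{itemize}
\end{theorem}

The torsor in (a) is given only near one point. It need not extend to any $U_\sigma$, and it carries no action of the torus. Part (c) is an analogue in all degrees, with finite coefficients, of the comparisons with the fan and with a resolution made in [7].

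For nonsingular varieties, the assertion of (a) was conjectured by Serre and Grothendieck in 1958. It was proved over infinite perfect fields by Colliot-Th\'el\`ene and Ojanguren [5], and over all fields by Bouthier, \v Cesnavi\v cius and Scavia [2]. We use the main theorem of [2] in the following form: \emph{a generically trivial torsor under a smooth $k$-group over a local ring of a smooth $k$-variety is trivial.} Reductive groups which are not defined over $k$ are treated by Fedorov and Panin [8], unramified regular local rings by Liu [15], and valuation rings by Guo [13]. On singular varieties, (a) and (b) are false in general, even for the Brauer group. Krishna and Morrow [14] study substitutes for (b) in $K$-theory which involve thickenings of the singular locus. For toric varieties, the closest earlier results we know are [7] and the comparison of Zariski and cdh cohomology of differential forms in [6]. Example~\ref{ex} shows that (a) fails for semilocal rings, for reductive groups defined only over $R$, and for singularities which are only formally toric. We do not treat finite fields.

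The proofs in the nonsingular case project a neighborhood of the point onto a smooth base with smooth curves as fibers. No such projection exists at a singular point. We instead complete a toric curve through the point to a projective line, contract it, and descend the torsor to the new toric singularity. This plan is modeled on Gubeladze's pyramidal descent for projective modules over monoid rings [11], [19], and the first section adapts his lemma on polytopes. The second section describes the contraction. A torsor given near one point need not extend along the curve to be contracted. The main new step, in the third section, is a presentation lemma which removes this obstacle. We then show that finitely many descents lead to a nonsingular point. We end with applications to quadratic forms and to the groups $H^p(X_\et,\Gm)$, and with the example.

\heading{Cutting down a cone}

Until the last section, a \emph{cone} is a strongly convex rational polyhedral cone in $M_\R$, and an \emph{edge} is a one-dimensional face. We write $C\Subset F$ if $C-\{0\}$ lies in the relative interior of $F$.

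A \emph{cut} of $C$ is a cone $C\cap\{\rho\le0\}$, where $\rho$ is a rational linear form which is positive on exactly one edge of $C$. The cut is \emph{strict} if $\rho$ is negative on all other edges. A \emph{chain in $F$} is a finite sequence of cones contained in $F$, each of which either contains the preceding one or is a cut of it. A chain is strict if all its cuts are strict.

\begin{lemma}\label{lift}
Let $F$ be a face of a cone $P$, and let $Q\subseteq P$ be a cone. Every chain $(C_i)$ in $F$ with $C_0=Q\cap F$ lifts to a chain $(Q_i)$ in $P$ with $Q_0=Q$ and $Q_i\cap F=C_i$. Strict chains lift to strict chains. If $F\ne P$ and $\dim Q=\dim P$, then $\dim Q_i=\dim P$ for all $i$.
\end{lemma}

\begin{proof}
Choose $\mu\in N$ with $\mu\ge0$ on $P$ and $P\cap\mu^\perp=F$. If $C_{i+1}\supseteq C_i$, put $Q_{i+1}=Q_i+C_{i+1}$. If $C_{i+1}$ is the cut defined by $\rho$, choose $j$ so large that $\rho-j\mu$ is negative on the edges of $Q_i$ outside $F$, and cut $Q_i$ by $\rho-j\mu$. If there is such an edge, this cut preserves the dimension.
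\end{proof}

Part (a) of the next lemma is Gubeladze's, and we recall the argument.

\begin{lemma}\label{chain}
Let $D\subseteq C$ be cones of the same dimension $d$.
\begin{itemize}
\item[(a)] There is a chain of $d$-dimensional cones in $C$ from $C$ to $D$. There is also a chain in $C$ from $C$ to $0$.
\item[(b)] If $C\Subset F$ and $\dim F=d$, there is a strict chain in $F$ from $C$ to $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts are clear for $d\le1$. Fix a rational linear form $\eta$ which is positive on $C-\{0\}$, and in (b) also on $F-\{0\}$. For a rational point $p$ with $\eta(p)=1$ and a rational number $\lambda>0$, the \emph{homothety} with center $p$ and ratio $\lambda$ is the linear map $m\mapsto\lambda m+(1-\lambda)\eta(m)p$. Homotheties carry cuts to cuts.

(a) We use induction on $d$. Let $Q\subseteq C$ have dimension $d$ and let $\Phi$ be a facet of $C$. By induction there is a chain in $Q\cap\Phi$ from $Q\cap\Phi$ to $0$. It lifts to a chain of $d$-dimensional cones in $Q$, ending with a cone which meets $\Phi$ only in $0$. Treating the facets one after another, we get a chain from $C$ to a cone $C^*\Subset C$.

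Choose a homothety $T$ with center interior to $D$ and ratio less than $1$, such that $C^*\subseteq TC$. We now have a chain in $C$ from $C$ to $TC$. Its images under the powers of $T$ join $C$ to $T^jC$, and $T^jC\subseteq D$ for large $j$. This proves the first assertion. For the second, take $D$ simplicial and cut off its edges one at a time.

(b) Take a chain $C=C_0,C_1,\dots$ as in (a) whose last term is $\Subset D$. We show by induction on $i$ that, whenever $C_i\Subset\Omega\subseteq F$, there is a strict chain in $F$ from $C$ to $\Omega$. This is clear for $i=0$, and the inductive step is clear if $C_{i+1}\supseteq C_i$.

Suppose $C_{i+1}$ is a cut of $C_i$ and $C_{i+1}\Subset\Omega$. Choose a homothety $T$ with center interior to $C_{i+1}$ and ratio slightly greater than $1$. Then $C_i\Subset TC_i\subseteq F$ and $TC_{i+1}\Subset\Omega$. By induction there is a strict chain from $C$ to $TC_i$. Let $\rho$ define the cut $TC_{i+1}$ of $TC_i$. For small rational $\epsilon>0$, the form $\rho-\epsilon\eta$ defines a strict cut of $TC_i$ which is still contained in $\Omega$. This completes the induction, and we take $\Omega=D$.
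\end{proof}

\heading{The contraction defined by a pyramid}

Let $M$ have rank $r$. Fix a finite set $y$ of variables and a maximal ideal $\mathfrak y$ of $k[y]$. For an $r$-dimensional cone $P$, put
\[
A_P=\bigoplus_{m\in P\cap M}k[y]\,e(m).
\]
Let $\fm_P$ be the maximal ideal generated by $\mathfrak y$ and the $e(m)$ with $m\ne0$, and let $R_P$ be the localization of $A_P$ at $\fm_P$.

A \emph{pyramid} in an $r$-dimensional cone $Q$ consists of a face $F\ne Q$, generators $v,b_1,\dots,b_s\in M$ of $F$ with $s\ge0$, and a form $\rho\in N$, subject to two conditions.
\begin{itemize}
\item[(P1)] $\rho(v)>0$, $\rho(b_i)=0$, and $\rho$ is negative on the edges of $Q$ outside $F$.
\item[(P2)] $(Q+\R v)\cap M=\Z v\oplus\Z_{\ge0}b_1\oplus\dots\oplus\Z_{\ge0}b_s\oplus L$ for some submonoid $L$.
\end{itemize}
Here $L$ is necessarily the monoid of lattice points of a cone of full dimension in a lattice of rank $r-s-1$. When $s=0$ and $v$ is primitive, (P2) is automatic. So for $r\ge2$ every strict cut of $Q$ comes from a pyramid.

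We fix a pyramid for this section and the next. Put
\[
Q'=Q\cap\{\rho\le0\},\qquad Q''=Q'+\R_{\ge0}(-v).
\]
These are $r$-dimensional cones, and $Q=Q'+\R_{\ge0}v$. Write $A,\fm,R$ for $A_Q,\fm_Q,R_Q$, and use primes in the same way for $Q'$ and $Q''$. Let $m_1,m_2,\dots$ be the primitive generators of the edges of $Q$ outside $F$. They lie in $Q'$.

Put $x=e(v)$ and $B=k[t_1,\dots,t_a]$, where $t_i=e(b_i)$ for $i\le s$ and the remaining $t_i$ are the variables $y$. Put $\fn=\fm\cap B$ and $\fo=B_\fn$. Let $I\subset A$ be the prime ideal generated by the monomials outside $F$, and let $I'=I\cap A'$. Then
\begin{equation}\label{split}
A=B[x]\oplus I,\qquad A'=B\oplus I',\qquad A[x^{-1}]=B[x,x^{-1}][L].
\end{equation}
A bar will denote the projection $A\to B[x]$. By \eqref{split}, the ring $A_I$ is the local ring of $k(x,t)[L]$ at its torus-fixed point.

The duals of $Q$ and $Q''$ are the two halves into which $v^\perp$ divides the dual of $Q'$. Hence $\Spec A$ and $\Spec A''$ glue along $\Spec A[x^{-1}]$ to a variety which is proper and birational over $\Spec A'$. Let
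\[
\pi:Y\to\Spec R'
\]
be its base change to $R'$. Since $R'$ is normal, $H^0(Y,\mathcal O)=R'$. We call $\Spec(A\otimes_{A'}R')$ the \emph{first chart} of $Y$. It contains the point $\fm$, with local ring $R$.

\begin{lemma}\label{contract}
\begin{itemize}
\item[(a)] The map $\pi$ is an isomorphism outside $V(I')=\Spec\fo$. The reduced inverse image of $V(I')$ is $\mathbb P^1_\fo$. It is a retract of $Y$, and on the first chart it is defined by $I$.
\item[(b)] Let $G$ be a smooth affine $k$-group. A $G$-torsor on $Y$ which is trivial on $\mathbb P^1_\fo$ is the pullback of a torsor over $R'$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\mu\in N$ with $\mu\ge0$ on $Q$ and $Q\cap\mu^\perp=F$. Then $\mu\ge0$ on $Q''$ as well. Let $J_i\subseteq\mathcal O_Y$ be the ideal generated on each chart by the monomials with $\mu\ge i$. The quotients of $A$ and $A''$ by the monomials with $\mu\ge1$ are their subrings $B[x]$ and $B[x^{-1}]$. So $V(J_1)=\mathbb P^1_\fo$, and it is a retract of $Y$. Every monomial in $J_1$ has a power divisible by a monomial of $I'$, so $J_1$ is the radical of $I'\mathcal O_Y$.

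Let $m\in Q'\cap M$ lie outside $F$. If $\rho(m)<0$, then $jm+v\in Q'$ for large $j$. If $\rho(m)=0$, then $m=cv+m'$ with $c>0$ and $m'\in Q'$, so $jm-v\in Q'$ for large $j$. Thus, after inverting $e(m)$, the ring $A'$ coincides with $A$ or with $A''$. So the birational map $\pi$ has a section, and is an isomorphism, where $e(m)\ne0$. This proves (a).

For (b) we follow the pattern of Horrocks' theorem on the projective line. Since $Q\cup Q''=Q'+\R v$, every monomial on the intersection of the two charts is regular on one of them. The \v Cech complex therefore gives $H^1(Y,J_i)=H^2(Y,J_i)=0$, and so $H^1(Y,J_i/J_{i+1})=0$.

Let $E$ be the torsor. Since $E$ is smooth over $Y$, the obstruction to extending a section from $V(J_i)$ to $V(J_{i+1})$ lies in $H^1(Y,J_i/J_{i+1})\otimes_k\operatorname{Lie}G=0$. So $E$ has compatible sections over all $V(J_i)$. The monoids are finitely generated, so the $J_i$ define the $J_1$-adic topology, which is the $I'$-adic topology. Let $\hat R'$ be the $I'$-adic completion of $R'$. Formal morphisms from a proper $\hat R'$-scheme to a separated $\hat R'$-scheme of finite type are algebraic ([10], 5.4.1). Hence $E$ is trivial on $Y\otimes_{R'}\hat R'$.

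Put $E'=\Spec H^0(E,\mathcal O)$, with its $G$-action. By flat base change, $E'\otimes_{R'}\hat R'\cong G_{\hat R'}$. Since $\hat R'$ is faithfully flat over $R'$, the scheme $E'$ is a $G$-torsor over $R'$. The natural map $E\to\pi^*E'$ is a map of torsors, and so is an isomorphism.
\end{proof}

\heading{A presentation lemma for a toric variety}

We first make a change of variables of the kind used in Noether normalization. Related substitutions in monoid rings appear in [12].

\begin{lemma}\label{translate}
Let $c$ be a sufficiently large integer.
\begin{itemize}
\item[(a)] For $\gamma_1,\dots,\gamma_a\in x^ck[x]$, the automorphism $\alpha$ of $A[x^{-1}]$ which fixes $x$ and $L$ and sends $t_i$ to $t_i+\gamma_i$ preserves $A$, $\fm$, $I$ and $B[x]$. We call $\alpha$ a \emph{translation of order $c$}.
\item[(b)] Let $z_1,h\in B[x]$ be nonzero and relatively prime, with $h\notin\fm$. There is a translation $\alpha$ of order $c$ such that $\alpha(z_1)$ is monic in $x$ up to a factor in $k^*$, and such that $\alpha(z_1)$ and $\alpha(h)$ generate the unit ideal of $\fo[x]$.
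\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $c\ge1$ such that $c\mu(v)>\mu(b_i)$ for all $i$ and all inner facet normals $\mu$ of $Q$ with $\mu(v)>0$. Let $m\in Q\cap M$, and let $\lambda_i(m)\ge0$ be the coefficient of $b_i$ in its decomposition (P2). Then
\begin{equation}\label{alpha}
\alpha(e(m))=e(m)\prod_{i=1}^s\bigl(1+\gamma_i\,e(-b_i)\bigr)^{\lambda_i(m)}.
\end{equation}
Let $m'\ne m$ be an exponent which occurs on the right. It lies in $Q+\R v$, so it satisfies the inequalities of the facets containing $v$. For the other facets, $\mu(m')>\mu(m)\ge0$. Thus $m'\in Q-\{0\}$. It follows that $\alpha$ maps $A$ and $\fm$ into themselves, and the same is true of $\alpha^{-1}$. The assertions about $I$ and $B[x]$ follow from \eqref{split}.

(b) Choose $D$ greater than $c$ and than the total degree of $z_1$, and take $\gamma_i=x^{D^i}+\beta_ix^c$ with $\beta\in k^a$. Distinct monomials of $z_1$ are sent to monic polynomials of distinct degrees in $x$. So the first condition holds for every $\beta$.

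Now $\fo[x]/(\alpha(z_1))$ is finite over $\fo$. Let $\theta\in\bar k^a$ be a zero of $\fn$. The second condition holds provided that the curve $x\mapsto(x,\theta+\gamma(x))$ misses $V(z_1,h)$. It does so at $x=0$, because $h\notin\fm$. If it meets $V(z_1,h)$ elsewhere, then $\beta$ lies in the image of the map
\[
V(z_1,h)\cap\{x\ne0\}\to\mathbb A^a_{\bar k},\qquad (x,t)\mapsto\bigl(x^{-c}(t_i-\theta_i-x^{D^i})\bigr)_i .
\]
The source is empty or has dimension at most $a-1$. Since $k$ is infinite, some $\beta\in k^a$ lies outside the image.
\end{proof}

The next lemma takes the place of the presentation lemmas of Quillen, Ojanguren and Gabber (see [4], [5]). In the application, a torsor is defined where $g\ne0$ and is trivial where $gz\ne0$. The closure of $V(z)$ in $Y$ may meet the closed fiber of $\pi$ at infinity or at zeros of $g$, where the torsor is not defined. We use the one-parameter subgroup $\rho$ to push these branches of $V(z)$ off $Y$.

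\begin{lemma}\label{present}
Let $g\in A-\fm$ and $z\in A-I$, and let $c$ be sufficiently large. After applying a suitable translation of order $c$ to $g$ and $z$, there exist a closed subscheme $Z\subset Y$ finite over $R'$, an open neighborhood $W$ of $\fm$ in the spectrum of a localization of $A_g$, and an \'etale morphism $\varphi:W\to Y$, such that
\begin{itemize}
\item[(a)] $\varphi$ is an isomorphism over $Z$, and $z$ is invertible on $W-\varphi^{-1}(Z)$, and
\item[(b)] $\varphi$ maps $W$ to the first chart, $\varphi(\fm)=\fm$, and $\varphi^*e(m)$ is a unit multiple of $e(m)$ for every $m\in Q\cap M$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1. Definition of the map.} We may replace $z$ by $xz$. Factor $\bar z=z_1z_2$ in $B[x]$, where every irreducible factor of $z_1$ lies in $\fm$ and $z_2\notin\fm$. We may also replace $g$ by $gz_2$. Put $h=\bar g$. Then $x$ divides $z_1$, $z_2$ divides $h$, and $z_1$ and $h$ are relatively prime. By Lemma~\ref{translate}, after a translation we may assume that $z_1$ is monic and that $(z_1,h)=\fo[x]$. Choose $j\ge2$ with $j\deg_xz_1>\deg_xh$, and put
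\[
d=h+z_1^j .
\]
Then $d$ is monic, $\deg_xd>\deg_xh$, and any two of $z_1,h,d$ generate the unit ideal of $\fo[x]$.

For each exponent $m$ occurring in $z-\bar z$, fix an expression
\begin{equation}\label{expr}
m=c_0v+\sum_i c'_ib_i+\sum_{i\ge1}c_im_i
\end{equation}
with nonnegative rational coefficients. Since $m\notin F$, we have $\sum_{i\ge1}c_i>0$. Choose a positive integer $\ell$ such that
\begin{equation}\label{ell}
\ell\sum_{i\ge1}c_i>c_0+1
\end{equation}
for each of these finitely many $m$. Define a homomorphism of $k[y]$-algebras
\[
\phi:A\to A_{ghd},\qquad \phi(e(m))=(h/d)^{\ell\rho(m)}\,e(m).
\]
It is the identity on $B$.

Let $\Sigma$ be the finite set of maximal ideals of $A$ which contain $I$, $\fn$ and $z_1$. It includes $\fm$. Every member of $\Sigma$ contains $z$ and lies over $\fm'$. Let $S$ be the semilocal ring of $A$ at $\Sigma$. The elements $g,h,d$ are units of $S$.

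For $\mathfrak p\in\Sigma$ we have $h/d\equiv1$ modulo $\mathfrak p^2$, so $\phi$ is the identity modulo $\mathfrak p^2$. Hence $\phi$ fixes the point $\mathfrak p$ and induces a surjective endomorphism of the completion of $A_{\mathfrak p}$. Such an endomorphism is an automorphism. Therefore $\phi$ is \'etale at $\mathfrak p$, with trivial residue field extension. We regard $S$ as an $R'$-algebra by means of $\phi$.

{\it Step 2. The ring $S/zS$ is finite over $R'$.} It suffices to prove that it is integral. Indeed, it is a localization of a finitely generated $R'$-subalgebra, and an element of a ring which becomes a unit in an integral extension is already a unit.

Integrality can be checked modulo each minimal prime of $S/zS$. The integral closure of a local subring of a field is the intersection of the valuation rings which dominate it. So let $\nu$ be a valuation of the residue field of such a prime, nonnegative on $\phi(R')$ and positive on $\phi(\fm')$. We regard $\nu$ as a function on $S$, allowing the value $\infty$, and we must show that $\nu\ge0$ on $S$.

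Put $w=\nu(h/d)$, which is finite. We know that $\nu\ge0$ on $\fo$, that $\nu>0$ on $\fn$, and that
\begin{gather}
\nu(e(m))+\ell\rho(m)w>0\quad\text{for }0\ne m\in Q'\cap M,\label{pos}\\
\nu(\bar z)=\nu(z-\bar z).\label{equal}
\end{gather}
If $\nu(x)<0$, then $\nu(d)=\nu(x)\deg_xd$, because $d$ is monic, while $\nu(h)\ge\nu(x)\deg_xh$. Thus
\begin{equation}\label{infty}
\nu(x)<0\quad\text{implies}\quad w\ge-\nu(x)>0 .
\end{equation}

Suppose that $w>0$. We claim that $\nu(\bar z)\le w$. If $\nu(x)\ge0$, then $\nu\ge0$ on $\fo[x]$ and $\nu(h)>0$. So $\nu(z_1)=\nu(d)=0$, and $\nu(\bar z)=\nu(z_2)\le\nu(h)=w$. If $\nu(x)<0$, then $\nu(z_1)<0$. Also $\nu(h/z_2)\ge\nu(d)$, by comparing degrees, and so $\nu(z_2)\le w$. This proves the claim. On the other hand, $\nu(x)\ge-w$ by \eqref{infty}, and $\nu(e(m_i))>\ell w$ by \eqref{pos}. By \eqref{expr} and \eqref{ell}, every term of $z-\bar z$ has value greater than $w$. This contradicts \eqref{equal}. Therefore $w\le0$, and $\nu(x)\ge0$ by \eqref{infty}.

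Suppose that $w<0$. Then $\nu(d)>0$, so $\nu(z_1)=\nu(h)=0$. Since $x$ divides $z_1$ and $z_2$ divides $h$, we get $\nu(x)=\nu(\bar z)=0$. Apply \eqref{pos} to $\rho(v)m_i-\rho(m_i)v$, which is a nonzero element of $Q\cap\rho^\perp$. It gives $\nu(e(m_i))>0$ for all $i$. So $\nu(z-\bar z)>0$, which again contradicts \eqref{equal}.

Thus $w=0$. Since $(h,d)=\fo[x]$, we have $\nu(h)=\nu(d)=0$, and so $\nu(z_2)=0$. By \eqref{pos}, $\nu(e(m_i))>0$ for all $i$. Hence $\nu\ge0$ on $A$ and $\nu>0$ on $I$. Now \eqref{equal} gives $\nu(z_1)>0$. The center of $\nu$ on $A$ therefore belongs to $\Sigma$, and $\nu\ge0$ on $S$.

{\it Step 3. The neighborhood $W$.} Let $W_0=\Spec(A_{ghd}\otimes_{A'}R')$, the tensor product being formed with $\phi$. Its semilocal ring at $\Sigma$ is $S$, and $\phi$ defines a morphism of finite type $\varphi$ from $W_0$ to the first chart of $Y$.

Put $Z=\Spec S/zS$. By Step 2, $Z\to Y$ is finite. The set of closed points of $Z$ is $\Sigma$. On it $\varphi$ is injective and unramified, with trivial residue field extensions. By Nakayama's lemma $Z\to Y$ is a closed immersion, and hence so is $Z\to W_0$.

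The inverse image of $Z\subset Y$ in $\Spec S$ is essentially \'etale over $Z$ and has $Z$ as a section. This section is open and contains all the closed points, so it is the whole inverse image. Thus the closed subschemes $Z$, $V(z)$ and $\varphi^{-1}(Z)$ of $W_0$ agree near $\Sigma$. Let $W$ be an open neighborhood of $\Sigma$ on which they agree and on which $\varphi$ is \'etale. It contains $Z$ and satisfies (a) and (b).
\end{proof}

\heading{Descent to a nonsingular cone}

In this section $H$ is either a Gersten functor or the functor $H^1(-,G)$, where $G$ is a smooth affine $k$-group. A class over a domain is \emph{generically trivial} if it is trivial over the fraction field.

We will prove by induction on $r$ that generically trivial classes over $R_P$ are trivial. The induction runs over all finitely generated purely transcendental extensions of $k$ at once. Local rings of affine spaces over such an extension are local rings of affine spaces over $k$, so our hypotheses on $H$ persist. If $P$ is nonsingular, and in particular if $r\le1$, the assertion is condition (4) or the theorem of [2]. In the next two lemmas we therefore assume that $r\ge2$ and that the assertion is known for lattices of smaller rank.

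Let $Q\subseteq P$ be $r$-dimensional cones. A local $k$-homomorphism $\psi:R_Q\to R_P$ is \emph{monomial} if $\psi(e(m))=u(m)e(m)$ with $u(m)\in R_P^*$ for all $m\in Q\cap M$. Then $u$ extends to a homomorphism $M\to R_P^*$. So $\psi$ extends to a monomial map $R_{Q_1}\to R_P$ whenever $Q\subseteq Q_1\subseteq P$.

We write $P\succ Q$ if every generically trivial class over $R_P$ is the image, under some monomial map, of a generically trivial class over $R_Q$. This relation is reflexive and transitive. By the preceding remark,
\begin{equation}\label{enlarge}
P\succ Q\ \text{ and }\ Q\subseteq Q_1\subseteq P\quad\text{imply}\quad P\succ Q_1 .
\end{equation}

\begin{lemma}\label{descend}
Suppose $P\succ Q$. Let a pyramid in $Q$ be given such that $cv-b_i\in P$ for all $i$ and all large $c$. Then $P\succ Q'$. In particular, $P\succ Q'$ for every strict cut $Q'$ of $Q$.
\end{lemma}

\begin{pf}
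\end{pf}
\begin{proof}
We use the notation of the last two sections. Let $\xi\in H(R)$ be generically trivial. We first find a translation $\alpha$ of arbitrarily large order, a monomial map $\phi:R'\to R$, and a generically trivial class $\xi'\in H(R')$, such that
\begin{equation}\label{step}
\alpha_*\xi=\phi_*\xi'.
\end{equation}
The ring $A_I$ is a toric local ring of rank $r-s-1$ over $k(x,t)$. By the induction hypothesis, $\xi$ is trivial over $A_I$. So $\xi$ extends to a class over some $A_g$ which is trivial over $A_{gz}$, where $g\notin\fm$ and $z\notin I$.

{\it Step 1. Torsors.} Let $E$ represent $\xi$, and let $\epsilon$ be a section of $E$ over $A_I$. Then $E$ is generically trivial over $R/IR$, which is a local ring of the affine space $\Spec B[x]$. By [2] it has a section $\epsilon_0$ over $R/IR$. Over the residue field $k(x,t)$ of $A_I$, the two sections differ by an element of $G(k(x,t))$. Since $k(x,t)\subset A_I$, we can multiply $\epsilon$ by this element and assume that they agree. Now choose $g$ and $z$ so that $E$ is defined over $A_g$, $\epsilon$ over $A_{gz}$, and $\epsilon_0$ over $A_g/IA_g$.

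Apply Lemma~\ref{present}, transporting $E$, $\epsilon$ and $\epsilon_0$ by the translation $\alpha$. Since $\varphi$ is \'etale and an isomorphism over $Z$, we can use $\epsilon$ to patch $E|_W$ with the trivial torsor on $Y-Z$. We obtain a generically trivial torsor $\tilde E$ on $Y$ with $\varphi^*\tilde E\cong E|_W$.

By Lemma~\ref{present}(b), the inverse image of $\mathbb P^1_\fo$ in $W$ is defined by $I$. The section $\epsilon_0$ on this subscheme agrees with $\epsilon$ outside $Z$. So it patches with the unit section on $\mathbb P^1_\fo-Z$, and $\tilde E$ is trivial on $\mathbb P^1_\fo$. By Lemma~\ref{contract}(b), $\tilde E\cong\pi^*E'$. The torsor $E'$ is generically trivial because $\pi$ is birational. This gives \eqref{step}, with $\phi$ the monomial map induced by $\pi\varphi$.

{\it Step 2. Gersten functors.} Apply Lemma~\ref{present}, transporting $\xi$ by $\alpha$. By condition (2), the resulting class on $W$ is $\varphi^*\tilde\xi$ for some $\tilde\xi\in H(Y)$ which vanishes on $Y-Z$. The restriction $\zeta$ of $\tilde\xi$ to $\mathbb P^1_\fo$ is generically trivial, since $Z$ is finite over $R'$. By condition (4), $\zeta$ vanishes on the local ring of $\mathbb P^1_\fo$ at $\fm$.

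Let $p:Y\to\mathbb P^1_\fo$ be the retraction. The class $\tilde\xi-p^*\zeta$ vanishes on $\mathbb P^1_\fo$, so it equals $\pi^*\xi'$ for some $\xi'$, by condition (3) and Lemma~\ref{contract}(a). It agrees with $\tilde\xi$ on $\mathcal O_{Y,\fm}$. Hence $\xi'$ is generically trivial and \eqref{step} holds.

{\it Step 3.} A generically trivial class over $R_P$ has the form $\psi_*\xi$, with $\xi$ as above and $\psi:R\to R_P$ monomial. By \eqref{step} it equals $(\psi\alpha^{-1}\phi)_*\xi'$. Write $\psi=\psi_P\iota$, where $\iota:R\to R_P$ is the inclusion and $\psi_P$ is a monomial endomorphism of $R_P$. For large $c$ we have $cv-b_i\in P-\{0\}$, so the factors $1-\gamma_ie(-b_i)$ are units of $R_P$. Formula \eqref{alpha}, applied to $\alpha^{-1}$, shows that $\iota\alpha^{-1}$ is monomial. Therefore $\psi\alpha^{-1}\phi$ is monomial.
\end{proof}

\begin{lemma}\label{faces}
Let $P$ be an $r$-dimensional cone and $F$ a face of $P$.
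\begin{itemize}
\item[(a)] There is a cone $Q$ with $P\succ Q$ such that $Q\cap F$ is nonsingular, has the same dimension as $F$, and satisfies $Q\cap F\Subset F$.
\item[(b)] If $F\ne P$, there is a cone $Q$ with $P\succ Q$ and $Q\cap F=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\dim F$, for all $P$ at once. There is nothing to prove if $F=0$.

(a) If $Q\subseteq P$ is $r$-dimensional and $\Phi$ is a facet of $F$, then $Q\cap\Phi$ is a proper face of $Q$ of dimension less than $\dim F$. So (b) applies to it. Treating the facets of $F$ one after another, we find $Q$ with $P\succ Q$ and $Q\cap F\Subset F$.

By \eqref{enlarge} we may enlarge $Q$ so that $C=Q\cap F$ has the same dimension as $F$ and still satisfies $C\Subset F$. Choose a nonsingular cone $D\subseteq C$ of that dimension. By Lemma~\ref{chain}(b) there is a strict chain in $F$ from $C$ to $D$. Lift it by Lemma~\ref{lift} to a strict chain $(Q_i)$ in $P$. By \eqref{enlarge} and Lemma~\ref{descend}, $P\succ Q_i$ for all $i$. The last term is the required cone.

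(b) Take $Q$ as in (a). Then $D=Q\cap F$ is generated by a basis $v,b_1,\dots,b_s$ of $M\cap\R F$, and $v$ is interior to $F$. Choose $\mu\in N$ with $\mu\ge0$ on $P$ and $P\cap\mu^\perp=F$. Extend the dual basis of $v,b_1,\dots,b_s$ to forms $\lambda_0,\dots,\lambda_s\in N$. After adding large multiples of $\mu$, we may assume that they are nonnegative on $Q$. Put
\[
Q_1=P\cap\{\lambda_0\ge0,\dots,\lambda_s\ge0\}.
\]
Then $Q_1\cap F=D$, and $P\succ Q_1$ by \eqref{enlarge}. Since $v$ is interior to $F$,
\[
Q_1+\R v=(P+\R F)\cap\{\lambda_1\ge0,\dots,\lambda_s\ge0\}.
\]
So (P2) holds for the face $D$ of $Q_1$, with $L$ the set of lattice points of $P+\R F$ on which $\lambda_0,\dots,\lambda_s$ all vanish. Condition (P1) holds for $\rho=\lambda_0-j\mu$ with $j$ large. Moreover $cv-b_i\in F$ for large $c$.

Lemma~\ref{descend} now gives $P\succ Q_2$, where $Q_2=Q_1\cap\{\rho\le0\}$. The face $Q_2\cap F$ of $Q_2$ is generated by $b_1,\dots,b_s$, so its dimension is $\dim F-1$. We finish by applying (b) to this face.
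\end{proof}

\heading{Comparison of cohomology groups}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the given point lies in $\orb(\sigma)$. The variety $U_\sigma$ is the product of an affine toric variety with a fixed point and a torus, which we view as open in an affine space. Among the coordinates of this affine space, choose a transcendence basis for the residue field of the point, and adjoin it to $k$. Over the enlarged field, $R$ is a ring of the form $R_P$.

We now complete the induction of the last section. By Lemma~\ref{faces}(a) with $F=P$, we have $P\succ Q$ for a nonsingular cone $Q$. Generically trivial classes over $R_Q$ are trivial, so the same is true over $R_P$. This proves (a) and (b).

For (c), let $\mathcal F$ be the cdh sheaf associated to $U\mapsto H^q(U_\et,\Z/n)$. We use the following results of Voevodsky and Friedlander ([16], Lectures 11, 13 and 22). On smooth varieties $\mathcal H^q$ is a homotopy invariant Nisnevich sheaf with transfers. Its sections are determined at the generic points, and
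\[
H^p(V_\cdh,\mathcal F)\cong H^p(V_\Zar,\mathcal H^q)\cong H^p((V\times\mathbb A^1)_\Zar,\mathcal H^q)
\]
for smooth $V$. Every variety has a smooth cdh hypercover, so $H^p((-)_\cdh,\mathcal F)$ is homotopy invariant on all varieties. Extended by limits to localizations, it is a Gersten functor.

For $p>0$ this functor vanishes on $K$. By (b) it vanishes on every local ring $R$ of $X$. \'Etale cohomology with finite coefficients satisfies cdh descent, by proper base change, so there is a spectral sequence
\[
H^p(R_\cdh,\mathcal H^q_\cdh)\Rightarrow H^{p+q}(R_\et,\Z/n).
\]
It collapses, and shows that the restriction of $\mathcal F$ to $X_\Zar$ is $\mathcal H^q_X$. The Leray spectral sequence for the change of topology now gives
\begin{equation}\label{zarcdh}
H^p(U_\Zar,\mathcal H^q)\cong H^p(U_\cdh,\mathcal F)\quad\text{for every open }U\subseteq X .
\end{equation}

A lattice point interior to $\sigma$ defines a homotopy $\mathbb A^1\times U_\sigma\to U_\sigma$ between the identity and the retraction onto $\orb(\sigma)$. By \eqref{zarcdh}, the sheaf $\mathcal H^q$ has the same cohomology on $U_\sigma$ as on the torus $\orb(\sigma)$. Identify $\mu_n$ with $\Z/n$. For smooth $V$, the localization sequence coming from [1] gives
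\[
H^p(V\times\Gm,\mathcal H^q)\cong H^p(V,\mathcal H^q)\oplus H^p(V,\mathcal H^{q-1}),
\]
where the second summand is embedded by cup product with the coordinate. Hence $H^p(U_\sigma,\mathcal H^q)=0$ for $p>0$, and cup products of characters identify $H^0(U_\sigma,\mathcal H^q)$ with $\bigwedge^q(\sigma^\perp\cap M)\otimes\Z/n$. These identifications are compatible with passage to faces. So the direct image of $\mathcal H^q$ under the orbit map $X\to\Delta$ is $\bigwedge^q\mathcal U\otimes\Z/n$, and the higher direct images vanish. This is the first assertion of (c).

For the second, let $U\subseteq X$ be open and $\tilde U=f^{-1}(U)$. Each orbit of $X$ is the isomorphic image of an orbit of $\tilde X$, so $\tilde U\to U$ is a cdh cover. By \eqref{zarcdh} we must show that the two pullbacks of any $\xi\in\mathcal F(\tilde U)$ to $\tilde U\times_U\tilde U$ agree. This can be tested at the generic points of a smooth cdh cover. So it is enough to show that $\xi$ has the same value at any two $k'$-points of $\tilde U$ over the same $k'$-point of $U$, where $k'$ is a finitely generated extension of $k$.

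The reduced fiber over such a point is a connected union of nonsingular complete toric varieties over $k'$, and any two of them which meet have a rational point in common. Each contains a dense affine space, so $\xi$ is constant on it by homotopy invariance. Thus $\xi$ takes a single value on the $k'$-points of the fiber.
\end{proof}

\begin{corollary}\label{forms}
Let $X$, $R$ and $K$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] For every open $U\subseteq X$ and every smooth affine $k$-group $G$,
\[
H^1(U_\Zar,G)=H^1(U_{\rm Nis},G)=\ker\bigl(H^1(U_\et,G)\to H^1(K_\et,G)\bigr).
\]
\item[(b)] If $\operatorname{char}k\ne2$, the map of Witt groups $W(R)\to W(K)$ is injective.
\item[(c)] Let $D$ be a central simple $k$-algebra. A unit of $R$ which is a reduced norm from $D\otimes K$ is a reduced norm from $D\otimes R$.
\end{itemize}
\end{corollary}

\begin{proof}
A torsor which is locally trivial in the Nisnevich topology is generically trivial, so (a) follows from Theorem~\ref{main}(a). For (b), take $G$ to be the orthogonal group of a hyperbolic form. For (c), take $G=SL_1(D)$.
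\end{proof}

The next result extends the local form of the theorem of [7] to all degrees.

\begin{corollary}\label{units}
Let $k$ be algebraically closed of characteristic zero. Then $H^p(R_\et,\Gm)\to H^p(K_\et,\Gm)$ is injective for all $p$. Thus a class in $H^p(X_\et,\Gm)$ is split by $K$ if and only if it is locally trivial in the Zariski topology.
\end{corollary}

\begin{proof}
The cases $p\le1$ are clear. We first show that $H^p(R_\et,\Gm)$ is torsion for $p\ge2$. Suppose the point lies in $\orb(\sigma)$. Consider the exact sequence of \'etale sheaves
\[
0\to\Gm\to\mathcal K^*\to\mathcal W\to\mathcal P\to0,
\]
in which $\mathcal K^*$ is the sheaf of invertible rational functions and $\mathcal W$ is the sheaf of Weil divisors. The two middle terms are sums of direct images from spectra of fields, so their higher cohomology is torsion. By the computation of henselian class groups in [7], $\mathcal P$ is the inverse image of the sheaf $\tau\mapsto\Cl(U_\tau)$ on the fan of faces of $\sigma$.

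A sheaf of $\Q$-vector spaces on this finite space has a resolution by finite sums of constant sheaves on closures of points. Their inverse images are constant sheaves of $\Q$-vector spaces on the normal local schemes $\overline{\orb(\tau)}\cap\Spec R$, and these have no higher \'etale cohomology. So the cohomology of $\mathcal P\otimes\Q$ on $\Spec R$ can be computed on the fan, where taking global sections is taking the stalk at $\sigma$. It vanishes in positive degrees. In degree zero it is $\Cl(U_\sigma)\otimes\Q$, onto which $H^0(\mathcal W)\otimes\Q$ maps. This proves that $H^p(R_\et,\Gm)$ is torsion for $p\ge2$.

Since $\operatorname{Pic}R=0$, the sequence $0\to\mu_\infty\to\Gm\to\Gm\otimes\Q\to0$ now gives
\[
H^p(R_\et,\Gm)\cong\varinjlim_nH^p(R_\et,\mu_n)\quad\text{for }p\ge2 .
\]
The same holds for $K$, and we apply Theorem~\ref{main}(b).
\end{proof}

\begin{remark}
The final example of [7] is a nonzero class in $H^4(X_\et,\Gm)$ which is split by $K$, although $H^4(X_\Zar,\mathcal O^*)=0$. So the sheaf of units alone cannot account for the generically trivial classes of higher degree. With finite coefficients, the exterior powers of $\mathcal U$ do account for them. By Theorem~\ref{main}(c), the Leray spectral sequence from the Zariski to the \'etale topology has the form
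\[
E_2^{p,q}=H^p\bigl(\Delta,\ \textstyle\bigwedge^q\mathcal U\otimes\Z/n\bigr)\Rightarrow H^{p+q}(X_\et,\Z/n).
\]
By Theorem~\ref{main}(b), the subgroup of classes split by $K$ has a filtration whose quotients are the terms $E_\infty^{p,q}$ with $p\ge1$.
\end{remark}

On a nonsingular variety, Theorem~\ref{main}(a) remains true for semilocal rings [2] and for reductive groups defined only over $R$ [8]. Both extensions fail for the simplest toric singularity.

\begin{example}\label{ex}
Let $k=\mathbb C$, and let $X$ be the quotient of $\mathbb P^1\times\mathbb P^1$ by the involution $(x,y)\mapsto(-x,-y)$. This is a toric surface with four nodes, each with henselian class group $\Z/2$. Let $S$ be its semilocal ring at the nodes. As in [7], the kernel of $H^2(S_\et,\Gm)\to H^2(K_\et,\Gm)$ is the cokernel of $\Cl(S)\to(\Z/2)^4$.

The group $\Cl(S)$ is generated by the four invariant curves. Each passes through two adjacent nodes and generates the class group at both. So the cokernel is $\Z/2$. By Gabber's theorem [9], every torsion class in $H^2(S_\et,\Gm)$ comes from an Azumaya algebra. We obtain a nontrivial $PGL_d$-torsor over $S$, for some $d$, which is trivial over $K$. Thus Theorem~\ref{main}(a) fails for semilocal rings.

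The group $\Gamma=(\Z/2)^2$ generated by $x\mapsto1/x$ and $y\mapsto1/y$ acts on $X$ and permutes the nodes simply transitively. So $S$ is finite \'etale over the local ring $R=S^\Gamma$. If $a=x/(1+x^2)$ and $b=y/(1+y^2)$, then $R$ is the local ring of the toric surface $\Spec k[a^2,ab,b^2]$ at its fixed point. The Weil restriction $\mathcal G$ of $PGL_d$ from $S$ to $R$ is a reductive $R$-group, and $H^1(R,\mathcal G)=H^1(S,PGL_d)$. So $\mathcal G$ has a nontrivial torsor which is generically trivial.

Finally, by [18] there is a factorial local ring $R_1$ of a complex surface with the same completion as $R$. For $R_1$ the cokernel above is again $\Z/2$, so $R_1$ has a nontrivial generically trivial $PGL_d$-torsor for some $d$. Thus the conclusion of Theorem~\ref{main}(a) is not determined by the completion of the local ring.
\end{example}

\bigskip
\centerline{REFERENCES}
\medskip

[1] S. Bloch and A. Ogus, {\it Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974) 181--201.

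[2] A. Bouthier, K. \v Cesnavi\v cius and F. Scavia, {\it Generically trivial torsors under constant groups}, arXiv:2505.00505.

[3] D.-C. Cisinski, {\it Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. {\bf 177} (2013) 425--448.

[4] J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn, {\it The Bloch--Ogus--Gabber theorem}, in: ``Algebraic $K$-Theory'', Fields Inst. Commun. Vol. 16, Amer. Math. Soc. (1997) 31--94.

[5] J.-L. Colliot-Th\'el\`ene and M. Ojanguren, {\it Espaces principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES {\bf 75} (1992) 97--122.

[6] G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel, {\it The $K$-theory of toric varieties}, Trans. Amer. Math. Soc. {\bf 361} (2009) 3325--3341.

[7] F. DeMeyer, T. Ford and R. Miranda, {\it The cohomological Brauer group of a toric variety}, J. Algebraic Geom. {\bf 2} (1993) 137--154.

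[8] R. Fedorov and I. Panin, {\it A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES {\bf 122} (2015) 169--193.

[9] O. Gabber, {\it Some theorems on Azumaya algebras}, in: ``Groupe de Brauer'', Lecture Notes in Math. Vol. 844, Springer-Verlag (1981) 129--209.

[10] A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES {\bf 11} (1961).

[11] J. Gubeladze, {\it The Anderson conjecture and a maximal class of monoids over which projective modules are free}, Mat. Sb. {\bf 135} (1988) 169--185.

[12] J. Gubeladze, {\it Unimodular rows over monoid rings}, arXiv:1706.04364.

[13] N. Guo, {\it The Grothendieck--Serre conjecture over valuation rings}, arXiv:2008.02767.

[14] A. Krishna and M. Morrow, {\it Analogues of Gersten's conjecture for singular schemes}, arXiv:1508.05621.

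[15] F. Liu, {\it The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015.

[16] C. Mazza, V. Voevodsky and C. Weibel, ``Lecture Notes on Motivic Cohomology'', Clay Math. Monographs Vol. 2, Amer. Math. Soc., 2006.

[17] T. Oda, ``Convex Bodies and Algebraic Geometry'', Springer-Verlag, 1988.

[18] A. J. Parameswaran and V. Srinivas, {\it A variant of the Noether--Lefschetz theorem: some new results on unique factorisation domains}, J. Algebraic Geom. {\bf 3} (1994) 81--115.

[19] R. G. Swan, {\it Gubeladze's proof of Anderson's conjecture}, in: ``Azumaya Algebras, Actions, and Modules'', Contemp. Math. Vol. 124, Amer. Math. Soc. (1992) 215--250.

\end{document}
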